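# Markov's problem has a negative answer in every non-abelian variety of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov asked whether every subset of a group that is closed in all Hausdorff group topologies is algebraic. We prove in ZFC that there are counterexamples in every non-abelian variety and of every uncountable cardinality. Both restrictions are necessary. We also prove that the least cardinality of a counterexample embeddable in $\mathrm{Sym}(\omega)$ is exactly the pseudointersection number $\mathfrak p$. Finally, we find counterexamples among metrizable profinite groups of nilpotency class 2, among subgroups of direct sums of countable groups, and among products of two groups for each of which the answer is positive.

## 1. Introduction

A *word over* a group $G$ is a group word in variables and elements of $G$. The solution sets $\{x\in G:w(x)=1\}$ of one-variable words form a subbase for the closed sets of the *Zariski topology*. Its closed sets are called *algebraic*. A set is *unconditionally closed* if it is closed in every Hausdorff group topology on $G$.

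Algebraic sets are unconditionally closed, and Markov [7] asked whether the converse holds. As usual, $\mathcal{MZ}$ denotes the class of groups in which it does.

### Previous results

The class $\mathcal{MZ}$ contains:

- countable groups (Markov [8]);
- abelian groups and direct sums of countable groups (Dikranjan–Shakhmatov [3] and Sipacheva [12]; Markov attributed the abelian case to Perel'man);
- symmetric groups (Banakh–Guran–Protasov [1]);
- free groups (Shakhmatov–Yañez [10]).

Sipacheva [11] proved that the continuum hypothesis implies the existence of a group outside $\mathcal{MZ}$, using Shelah's non-topologizable group. Counterexamples also exist in ZFC. Hesse's thesis [6] gives one of cardinality $\aleph_1$, as well as arbitrarily large ones; we rely on the accounts in [1, 10]. Poór and Rinot [9] construct Shelah groups of cardinality $\lambda^+$ for every infinite regular $\lambda$, and note that Sipacheva's argument adapts to their construction.

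All these counterexamples are non-topologizable groups obtained by small cancellation theory. To our knowledge, no solvable, locally finite, residually finite or compact counterexample was known.

### New results

All our results are theorems of ZFC.

**Theorem A.** *Let $H$ be any non-abelian group. The Cartesian power $H^{\omega_1}$ has a subgroup $G$ of cardinality $\aleph_1$ that contains a non-algebraic unconditionally closed set. Moreover, $G\times K\notin\mathcal{MZ}$ for every group $K$. The countable power $H^\omega$ has a subgroup of cardinality at most $\mathfrak c$ with the same two properties.*

**Corollary B.** *Let $\mathcal V$ be a variety of groups, or more generally a class closed under isomorphisms, subgroups and Cartesian powers. Let $\kappa$ be any uncountable cardinal. All groups of cardinality $\kappa$ in $\mathcal V$ belong to $\mathcal{MZ}$ if and only if all groups in $\mathcal V$ are abelian.*

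Thus the positive results for countable groups and for abelian groups are simultaneously best possible. For example, taking for $H$ the quaternion group gives residually finite counterexamples of nilpotency class 2 and exponent 4 in every uncountable cardinality.

Recall that $\mathfrak p$ is the least size of a family $\mathcal F$ of subsets of $\omega$ such that all finite subfamilies have infinite intersection, but there is no infinite $S\subseteq\omega$ with $S\setminus F$ finite for all $F\in\mathcal F$. One has $\aleph_1\le\mathfrak p\le\mathfrak c$.

**Theorem C.**

1. *If $G$ admits a second-countable Hausdorff group topology and $|G|<\mathfrak p$, then $G\in\mathcal{MZ}$.*
2. *$\mathrm{Sym}(\omega)$ has a solvable subgroup of cardinality $\mathfrak p$ that is not in $\mathcal{MZ}$.*

Part 1 extends Markov's theorem on countable groups. Since $\mathfrak p>\aleph_1$ is consistent, it also shows that in Theorem A one cannot have both $G\le H^\omega$ and $|G|=\aleph_1$ in ZFC.

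**Theorem D.** *The following counterexamples exist.*

1. *For every prime $\ell$, there is a metrizable pro-$\ell$ group of nilpotency class 2 outside $\mathcal{MZ}$. Its exponent is $\ell$ if $\ell$ is odd, and 4 if $\ell=2$.*
2. *The direct sum of $\mathfrak c$ copies of the Heisenberg group $\mathrm{UT}_3(\mathbb Z)$ has a normal subgroup outside $\mathcal{MZ}$.*
3. *If $K$ is the free group of rank 2 or the infinite dihedral group, then $K\times\mathrm{Sym}(\mathfrak c)$ contains a countable non-algebraic unconditionally closed set. Hence $\mathcal{MZ}$ is not closed under finite direct products.*

The closure properties of $\mathcal{MZ}$ were raised in [4, Question 40]. It was known that the class is not closed under subgroups [1] or quotients [10], and part 3 settles the case of products. The introduction of [11] states that subgroups of direct sums of countable groups are in $\mathcal{MZ}$, whereas [12] proves this under an additional supernormality hypothesis. Part 2 shows that the unrestricted statement is false.

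## 2. Three elementary facts

We write $[x,y]=xyx^{-1}y^{-1}$, and $C(g)$ for the centralizer of $g$ in the ambient group. Centralizers and singletons are algebraic. The following facts are immediate from the definitions.

**(Z)** A point $p$ is in the Zariski closure of $A$ if and only if, for any finitely many words $w_j$ with $w_j(p)\ne1$, there is $x\in A$ with $w_j(x)\ne1$ for all $j$.

**(N)** If $u$ is a word with $u(g,\dots,g)\ne1$, then in any Hausdorff group topology $g$ has a neighbourhood $U$ such that $u(x_1,\dots,x_k)\neq1$ for all $x_1,\dots,x_k\in U$.

**(L)** Let $D$ and $B_i$ ($i\in I$) be algebraic sets. Suppose that, in every Hausdorff group topology, each point outside $D$ has a neighbourhood meeting only finitely many $B_i$. Then $D\cup\bigcup_iB_i$ is unconditionally closed.

The main idea is that (N) uses words in several variables, which the Zariski topology does not take into account. We use (N) to find a neighbourhood that meets only a sparse subfamily of the $B_i$. A one-variable equation, chosen according to this subfamily, then removes all but finitely many of its members.

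## 3. Proofs of Theorem A and Corollary B

### The group

Fix non-commuting $a,b\in H$ and let $\lambda\in\{\omega,\omega_1\}$. Let $\Omega$ be the set of finite partial functions from $\omega$ to $\lambda$, so $|\Omega|=\lambda$.

If $\lambda=\omega$, let $\Phi$ be the set of all functions $\omega\to\lambda$. If $\lambda=\omega_1$, let $\Phi$ be the set of eventually constant functions $\omega\to\lambda$. Countable subsets of $\omega_1$ are bounded, so in both cases we have:

$(*)$ For every partial function $h$ from $\omega$ to $\lambda$ and every finite $e\subseteq\omega$, there is $f\in\Phi$ that vanishes on $e$ and satisfies $f(n)>h(n)$ for all $n\in\operatorname{dom}h\setminus e$.

Identify $a$ and $b$ with constant functions in $H^\Omega$. For $n<\omega$, $\alpha<\lambda$ and $f\in\Phi$, define $x_{n,\alpha},t_f\in H^\Omega$ by

$$
x_{n,\alpha}(s)=\begin{cases}b&\text{if } n\in\operatorname{dom}s\text{ and }\alpha<s(n),\\ a&\text{if } n\in\operatorname{dom}s\text{ and }\alpha=s(n),\\1&\text{otherwise,}\end{cases}
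$$

$$
t_f(s)=\begin{cases}b&\text{if } f(n)\le s(n)\text{ for all }n\in\operatorname{dom}s,\\1&\text{otherwise.}\end{cases}
$$

Let $G\le H^\Omega$ be generated by $a$, $b$, all $x_{n,\alpha}$ and all $t_f$. The $x_{n,\alpha}$ are pairwise distinct. Hence $|G|=\aleph_1$ if $\lambda=\omega_1$, and $|G|\le\mathfrak c$ if $\lambda=\omega$.

We need two relations:

$$[b^{-1}x_{n,\alpha},\,x_{n,\beta}]=1\quad\text{if }\alpha<\beta,\tag{1}$$

$$[t_f,\,x_{n,\alpha}]=1\quad\text{if }\alpha<f(n).\tag{2}$$

Relation (1) holds because $x_{n,\beta}(s)\ne1$ implies $x_{n,\alpha}(s)=b$. Relation (2) holds because $t_f(s)=b$ implies $x_{n,\alpha}(s)\in\{1,b\}$.

Let $K$ be any group, possibly trivial. We work in $G\times K$ and identify $G$ with $G\times\{1\}$. Put

$$B=C(b)\cup\{x_{n,\alpha}:n<\omega,\ \alpha<\lambda\}.$$

### The set $B$ is unconditionally closed

Fix a Hausdorff group topology on $G\times K$ and a point $g=(g_0,g_1)\notin C(b)$. Then $[b^{-1}g,g]\ne1$. By (N), $g$ has a neighbourhood $U$ such that $[b^{-1}x,y]\ne1$ for all $x,y\in U$. By (1), the set

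$$h=\{(n,\alpha):x_{n,\alpha}\in U\}$$

is a partial function from $\omega$ to $\lambda$.

Choose $s\in\Omega$ with $[b,g_0(s)]\ne1$. Apply $(*)$ to $h$ and $e=\operatorname{dom}s$ to obtain $f$. Then $t_f(s)=b$, so $U\setminus C(t_f)$ is a neighbourhood of $g$. By (2), it can contain $x_{n,\alpha}$ only if $n\in e$ and $\alpha=h(n)$. There are finitely many such pairs, so (L) applies.

### The set $B$ is not algebraic

We have $a\notin B$, since $[a,b]\ne1$ and $x_{n,\alpha}(\varnothing)=1$. We verify (Z) for $p=a$.

Let $w_1,\dots,w_r$ be words over $G\times K$ with $w_j(a)\neq1$. If the $K$-component of $w_j(a)$ is nontrivial, then $w_j(x)\ne1$ for all $x\in G$. Discarding these words and projecting the others to $G$, we may assume that all $w_j$ are words over $G$. Choose $s_j\in\Omega$ with $w_j(a)(s_j)\ne1$.

The coefficients of the $w_j$ lie in a subgroup generated by $a$, $b$, finitely many $x_{m,\beta}$ and finitely many $t_f$. Choose $n$ different from all these $m$ and outside every $\operatorname{dom}s_j$. Then choose $\alpha<\lambda$ with $\alpha\ge f(n)$ for all these $f$.

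Put $s_j'=s_j\cup\{(n,\alpha)\}$. Each of the listed generators has the same value at $s'_j$ as at $s_j$, while $x_{n,\alpha}(s_j')=a$. Therefore

$$w_j(x_{n,\alpha})(s_j')=w_j(a)(s_j)\ne1\qquad(j=1,\dots,r).$$

So $a$ is in the Zariski closure of $B$. This proves Theorem A. ∎

**Proof of Corollary B.** Abelian groups belong to $\mathcal{MZ}$ by [3, 12]. If $H\in\mathcal V$ is non-abelian, take $G$ as above with $\lambda=\omega_1$, and let $K$ be the direct sum of $\kappa$ copies of $\langle a\rangle$. Then $G\times K$ has cardinality $\kappa$, embeds in $H^\kappa$, and is not in $\mathcal{MZ}$. ∎

## 4. Proof of Theorem C

### 4.1. Groups of cardinality less than $\mathfrak p$

A subset of a poset is *centred* if any finitely many of its members have a common extension in the poset. We use Bell's theorem [2]: *if a nonempty poset is a countable union of centred sets, then for any family of fewer than $\mathfrak p$ dense sets there is a filter meeting them all.* The weights $1/i$ below come from Markov's proof for countable groups [8].

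Let $|G|<\mathfrak p$, and let $\tau_0$ be a Hausdorff group topology on $G$ with a fixed countable base. By translation, it suffices to prove the following: if $1$ is in the Zariski closure of $A\subseteq G$, then some sequence in $A$ converges to $1$ in some Hausdorff group topology.

Algebraic sets are $\tau_0$-closed, so a countable $\tau_0$-dense subset of $A$ has the same Zariski closure as $A$. We may therefore assume that $A$ is countable.

**The poset.** A *condition* is a finite sequence $(x_i,F_i)_{i=1}^n$, where $x_i\in A$ and $F_1\subseteq\dots\subseteq F_n$ are finite subsets of $G$, such that

$$z\ne\prod_{l=1}^k t_l\,x_{i_l}^{\varepsilon_l}\,t_l^{-1}\tag{3}$$

whenever

$$1\le j\le n,\quad z\in F_j\setminus\{1\},\quad j\le i_l\le n,\quad t_l\in F_{i_l},\quad\varepsilon_l=\pm1,\quad\sum_{l=1}^k\frac1{i_l}\le1.$$

Since $k\le n$, these are finitely many inequalities. The empty sequence is a condition. A condition $(x'_i,F'_i)_{i=1}^{n'}$ *extends* $(x_i,F_i)_{i=1}^n$ if $n'\ge n$ and, for all $i\le n$, we have $x'_i=x_i$ and $F'_i\supseteq F_i$.

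**Dense sets.** Given a condition of length $n$ and $t\in G$, put $F_{n+1}=F_n\cup\{t\}$, where $F_0=\varnothing$. Regard the inequalities (3) for length $n+1$ as inequalities in the unknown $x_{n+1}$.

They all hold when $x_{n+1}=1$. Indeed, deleting the factors with $i_l=n+1$ leaves either an inequality of the given condition or the inequality $z\ne1$. By (Z), they all hold for some $x_{n+1}\in A$.

Consequently, for each $t\in G$ and $m\geq1$, the conditions of length $n\ge m$ with $t\in F_n$ form a dense set. There are fewer than $\mathfrak p$ such sets.

**Centred sets.** Given a condition, enumerate $F_n=\{g_1,\dots,g_d\}$. Choose basic $\tau_0$-open sets $O_e\ni g_e$ with the following property: each inequality (3) remains true when $z,t_1,\dots,t_k$ are moved independently within their respective sets $O_e$, the $x_i$ being kept fixed. This is possible because $\tau_0$ is a Hausdorff group topology and there are finitely many inequalities.

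The *type* of the condition consists of

- the numbers $n,d$ and the tuples $(x_1,\dots,x_n)$ and $(O_1,\dots,O_d)$;
- the index sets $\{e:g_e\in F_i\}$ for $i\le n$, and $\{e:g_e=1\}$.

There are countably many types. Given finitely many conditions of one type, keep their common $x_i$ and take the union of their sets $F_i$ for each $i$. Every inequality (3) required of this new sequence is obtained from an inequality of the first condition by a permitted move. So the new sequence is a common extension, and each type is centred.

**The topology.** Apply Bell's theorem and take unions along the resulting filter. We obtain $x_i\in A$ for $i\ge1$, and sets $F_1\subseteq F_2\subseteq\cdots$, now possibly infinite, with union $G$. They satisfy all instances of (3), since each instance occurs in a single member of the filter.

For $j\ge1$ and $0<\delta\le1$, let $U_{j,\delta}$ be the set of all products as in (3) with

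$$k\ge0,\qquad i_l\ge j,\qquad t_l\in F_{i_l},\qquad\sum_l1/i_l\le\delta.$$

These sets are symmetric, contain $1$, and satisfy $U_{j,\delta/2}^2\subseteq U_{j,\delta}$. Hence the finite intersections of their conjugates form a neighbourhood base at $1$ for a group topology.

This topology is Hausdorff, because $z\notin U_{j,1}$ for $z\in F_j\setminus\{1\}$. For any $t\in G$ and any $j,\delta$, we have $tx_it^{-1}\in U_{j,\delta}$ for all large $i$. Thus $x_i\to1$. ∎

### 4.2. A counterexample of cardinality $\mathfrak p$

Fix a family $\mathcal F$ of size $\mathfrak p$ as in the definition of $\mathfrak p$. We may assume $\omega\in\mathcal F$. Let $R$ be the commutative unital $\mathbb F_2$-algebra with generators $u_F$, $y_{F,n}$, $d_n$ ($F\in\mathcal F$, $n<\omega$) and relations

$$y_{F,n}\,y_{\omega,m}=0\qquad(n<m,\ m\notin F).\tag{4}$$

The monomials not divisible by any monomial in (4) form a basis of $R$.

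Let $V$ be the elementary abelian 2-group with basis $x_n$ ($n<\omega$). Let $x_n$ act on $R$ by

$$u_F\mapsto u_F+y_{F,n}+1\quad(F\in\mathcal F),\qquad d_n\mapsto d_n+1,$$

fixing all other generators. These maps are commuting automorphisms of order 2, so $V$ acts on $R$. Put

$$G=\mathrm{UT}_3(R)\rtimes V,\qquad B=\pi^{-1}\{x_n:n<\omega\},$$

where $\pi\colon G\to V$ is the projection. The group $G$ is solvable and has cardinality $\mathfrak p$.

**$G$ embeds in $\mathrm{Sym}(\omega)$.** For $N<\omega$, define a countable algebra $R^{(N)}$ with a $V$-action in the same way. Use the subsets of $N=\{0,\dots,N-1\}$ in place of $\mathcal F$, and $y_{N,m}$ in place of $y_{\omega,m}$. The indices $n,m$ still range over $\omega$.

Replacing each index $F$ by $F\cap N$ respects (4) and defines a $V$-equivariant homomorphism $R\to R^{(N)}$. Given $r\ne0$, choose $N$ larger than all integer indices in $r$, and so large that $F\mapsto F\cap N$ is injective on the sets occurring in $r$ together with $\omega$. The basis monomials of $r$ then map to distinct basis monomials, so $r$ has nonzero image.

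Thus $G$ embeds in $\prod_N(\mathrm{UT}_3(R^{(N)})\rtimes V)$. This product acts faithfully on the disjoint union of its factors, which is countable.

**$B$ is unconditionally closed.** Let $\alpha(r),\beta(r),\gamma(r)$ be the elementary matrices with entry $r$ in positions $(1,2)$, $(2,3)$, $(1,3)$ respectively. The subgroup $Z=\gamma(R)$ is central in $\mathrm{UT}_3(R)$, and $[\alpha(r),\beta(r')]=\gamma(rr')$. For $g\in G$ we have $g\alpha(r)g^{-1}\in\alpha(\pi(g)r)Z$, and likewise for $\beta$.

Fix a Hausdorff group topology on $G$. Let $\pi_k(g)\in\mathbb F_2$ be the exponent of $x_k$ in $\pi(g)$. Since

$$[g\alpha(d_k)g^{-1}\alpha(d_k),\,\beta(1)]=\gamma(\pi_k(g)),$$

each $\pi_k$ is locally constant.

Suppose that $g\in\overline B\setminus B$. Local constancy shows that at most one $\pi_k(g)$ is nonzero, so $\pi(g)=1$. Then $g^{-1}B=B$, and hence $1\in\overline B$.

Consider the words

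$$P_F(X)=X\alpha(u_F)X^{-1}\alpha(u_F+1),\qquad Q(X)=X\beta(u_\omega)X^{-1}\beta(u_\omega+1).$$

We have $P_F(1)=\alpha(1)$ and $Q(1)=\beta(1)$. If $\pi(h)=x_n$, then

$$P_F(h)\in\alpha(y_{F,n})Z,\qquad Q(h)\in\beta(y_{\omega,n})Z.$$

Choose open sets $O\ni\alpha(1)$ and $O'\ni\beta(1)$ such that no element of $O$ commutes with an element of $O'$. Put

$$S=\{m:Q(h)\in O'\text{ for some }h\in\pi^{-1}(x_m)\}.$$

This set is infinite, because for every $N$ the neighbourhood $Q^{-1}(O')\cap\bigcap_{k<N}\ker\pi_k$ of $1$ meets $B$.

Let $F\in\mathcal F$. The neighbourhood $P_F^{-1}(O)$ of $1$ meets $\pi^{-1}(x_n)$ for some $n$. The choice of $O$ and $O'$ gives $y_{F,n}y_{\omega,m}\ne0$ for every $m\in S$. By (4), $S\setminus F\subseteq\{0,\dots,n\}$. Since $F$ was arbitrary, this contradicts the choice of $\mathcal F$.

**$B$ is not algebraic.** We verify (Z) for $p=1\notin B$. The coefficients of finitely many words lie in a subgroup

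$$G_0=\mathrm{UT}_3(R_0)\rtimes V_0,$$

where, for some $N$ and some finite $\mathcal F_0\subseteq\mathcal F$, we have $V_0=\langle x_n:n<N\rangle$, and $R_0$ is the unital subalgebra generated by the $u_F,y_{F,n},d_n$ with $F\in\mathcal F_0$ and $n<N$.

Choose $k\ge N$ belonging to every $F\in\mathcal F_0$. Let $R_1$ be generated by $R_0$ and the $y_{F,k}$ with $F\in\mathcal F_0$. By the choice of $k$, no relation (4) between generators of $R_1$ involves the index $k$. So $R_1$ is a polynomial ring over $R_0$ in these $y_{F,k}$.

Let $\rho\colon R_1\to R_0$ be the retraction sending each $y_{F,k}$ to $1$. It commutes with $V_0$ and satisfies $\rho\circ x_k=\rho$. It therefore induces a retraction

$$\mathrm{UT}_3(R_1)\rtimes\langle V_0,x_k\rangle\longrightarrow G_0$$

that sends $x_k$ to $1$. Hence $w(1)\ne1$ implies $w(x_k)\ne1$ for every word $w$ over $G_0$. This completes the proof of Theorem C. ∎

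## 5. Proof of Theorem D

Let $T,V,Z$ be abelian groups with a biadditive map $T\times V\to Z$, written $t\cdot v$. Let $\mathcal H(T,V,Z)$ be the set $T\times V\times Z$ with multiplication

$$(t,v,z)(t',v',z')=(t+t',\,v+v',\,z+z'+t\cdot v').$$

This is a nilpotent group of class at most 2. We regard $T,V,Z$ as subgroups and write $v(g)$ for the $V$-component of $g$. Then $[t,g]=t\cdot v(g)$ for $t\in T$.

Commutators are central and bimultiplicative, so every one-variable word map can be collected into the form $cX^k[d,X]$. Its restriction to $V$ therefore has the form

$$w(x)=c\,x^k\,(t\cdot x)\qquad(x\in V),\tag{5}$$

with $c$ a group element, $k\in\mathbb Z$ and $t\in T$. In particular, $w(x)=1$ implies $v(c)+kx=0$.

### 5.1. A profinite counterexample

Let $E=\{(i,j):1\le i<j\le2i\}$, viewed as the edge set of a graph on the positive integers. This graph is locally finite and contains arbitrarily large complete graphs. By the finite Ramsey theorem, $E$ is not a union of finitely many triangle-free sets. Singletons are triangle-free, so this remains true if finite sets are also allowed in the union.

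Let $Y\subseteq2^E$ be the compact space of triangle-free subsets of $E$. Let $M$ be the group of finitely additive $\mathbb F_\ell$-valued measures on the clopen subsets of $Y$. There are countably many clopen sets, so $M$ is a closed subgroup of a countable power of $\mathbb F_\ell$.

Put $E^*=E\cup\{*\}$. For $e\in E^*$ and $\mu\in M$, define

$$Y_e=\{\Gamma\in Y:e\notin\Gamma\},\qquad \mu_e(W)=\mu(W\cap Y_e).$$

In particular, $Y_*=Y$.

Let $V=\mathbb F_\ell^{E^*}$, and let $x_e\in V$ be the indicator function of $\{e\}$. Define a continuous linear map $\partial\colon V\to\mathbb F_\ell^\omega$ by

$$(\partial v)(0)=v(*),\qquad(\partial v)(i)=\sum_{j:(i,j)\in E}v(i,j)-\sum_{j:(j,i)\in E}v(j,i)\quad(i\ge1).$$

Then $\partial x_e\ne0$ for all $e\in E^*$, and

$$\partial(x_{(i,j)}+x_{(j,k)}-x_{(i,k)})=0\quad\text{for every triangle }i<j<k.\tag{6}$$

Set $T=\mathbb F_\ell\times M$ and $Z=\mathbb F_\ell^\omega\times M^{E^*}$, with the continuous pairing

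$$(\xi,\mu)\cdot v=\bigl(\xi\,\partial v,\ (v(e)\mu_e)_{e\in E^*}\bigr).$$

Then $G=\mathcal H(T,V,Z)$ is a metrizable pro-$\ell$ group of class 2 with the stated exponent.

Let $b=(1,0)\in T$. For $\Gamma\in Y$, let $t_\Gamma=(0,\delta_\Gamma)\in T$, where $\delta_\Gamma$ is the point mass at $\Gamma$. Then $t_\Gamma$ commutes with $g$ if and only if $\operatorname{supp}v(g)\subseteq\Gamma$. Put

$$B=C(b)\cup\{x_e:e\in E\}.$$

**$B$ is unconditionally closed.** Fix a Hausdorff group topology and $g\notin C(b)$. By (N), $g$ has a neighbourhood $U$ such that

$$[b,xyz^{-1}]\ne1\qquad\text{for all }x,y,z\in U.\tag{7}$$

By (6), $\Gamma=\{e\in E:x_e\in U\}$ is triangle-free. Since $g\notin C(b)$, we can choose $e_0\in\operatorname{supp}v(g)$. Then $U\setminus C(t_{\Gamma\setminus\{e_0\}})$ is a neighbourhood of $g$ containing at most one $x_e$ with $e\in E$. Apply (L).

**$B$ is not algebraic.** We have $x_*\notin B$. Let $w$ be a word with $w(x_*)\ne1$, written as in (5), and put $S=\{e\in E:w(x_e)=1\}$. We claim that $S$ is finite or triangle-free.

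Suppose that $S$ is infinite. Then $\ell$ divides $k$, since otherwise $v(c)+kx=0$ has only one solution. Thus $w(x)=c\,(t\cdot x)$ on $V$. In the profinite topology $x_e\to0$ along $S$, so $c=1$. As $w(x_*)\ne1$, we have $t=(\xi,\mu)\ne0$.

For $e\in S$, the equation $t\cdot x_e=0$ gives $\xi=0$ and $\mu_e=0$. If $S$ contained a triangle, the three corresponding sets $Y_e$ would cover $Y$. This would force $\mu=0$, a contradiction. The claim follows.

Finitely many such sets $S$ cannot cover $E$. By (Z), $x_*$ is in the Zariski closure of $B$. ∎

### 5.2. A subgroup of a direct sum of countable groups

Let $\mathbb N=\{1,2,\dots\}$. Let $\mathcal S$ be the family of *sum-free* subsets of $\mathbb N$, that is, those containing no solution of $i+j=k$. It has cardinality $\mathfrak c$ and contains all singletons. Schur's theorem says that $\mathbb N$ is not a finite union of sum-free sets. Hence every such union has infinite complement.

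Put $I=\{0\}\sqcup\mathbb N\sqcup(\mathbb N\times\mathcal S)$. Let $V$ and $Z$ be copies of the free abelian group $\mathbb Z^{(I)}$, with basis $(\epsilon_i)_{i\in I}$. Let $T\le\mathbb Z^{(I)}$ be generated by

$$b=\epsilon_0,\qquad t_{m,S}=\epsilon_m+\epsilon_{(m,S)}\quad(m\in\mathbb N,\ S\in\mathcal S).$$

Use coordinatewise multiplication as the pairing. Then $G=\mathcal H(T,V,Z)$ is a normal subgroup of $\mathcal H(\mathbb Z^{(I)},V,Z)=\bigoplus_I\mathrm{UT}_3(\mathbb Z)$.

For $n\in\mathbb N$, define the algebraic set

$$B_n=\{g\in G:[b,g]=n\epsilon_0,\text{ and }[t_{m,S},g]=\epsilon_m\text{ whenever }m\le n\text{ and }n\in S\},$$

where the right-hand sides lie in $Z$. Put $B=C(b)\cup\bigcup_nB_n$.

**$B$ is unconditionally closed.** Fix a Hausdorff group topology and $g\notin C(b)$, and choose $U$ as in (7). Then $S=\{n:U\cap B_n\ne\varnothing\}$ is sum-free. Choose $m\in\mathbb N$ outside the finite support of $v(g)$. The set

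$$\{x\in U:[t_{m,S},x]\ne\epsilon_m\}$$

is a neighbourhood of $g$ that meets no $B_n$ with $n\ge m$. Apply (L).

**$B$ is not algebraic.** The point $p=-\epsilon_0\in V$ is not in $B$. Take finitely many words $w_j$ with $w_j(p)\ne1$, and write them as in (5) with data $c_j,k_j,t_j$. Let $J$ be the finite set of pairs $(m,S)$ in the supports of the $t_j$.

Infinitely many $n\in\mathbb N$ belong to none of the sets $S$ occurring in $J$. For each such $n$, the element

$$x_n=n\epsilon_0+\sum_{m=1}^n\epsilon_m+n\sum_{i\in J}\epsilon_i\in V$$

lies in $B_n$. Each equation $w_j(x_n)=1$ holds for at most one of these $n$:

- If $k_j\ne0$, this follows from $v(c_j)+k_jx_n=0$.
- If $k_j=0$ and $t_j\ne0$, then $t_j$ has a nonzero coordinate in $\{0\}\cup J$. So the elements $t_j\cdot x_n$ are pairwise distinct.
- If $k_j=0$ and $t_j=0$, then $w_j$ is constant on $V$, with value $w_j(p)\ne1$.

By (Z), $p$ is in the Zariski closure of $B$. ∎

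### 5.3. A product of two groups in $\mathcal{MZ}$

Let $K\le\mathrm{GL}_d(\mathbb Q)$ have trivial centre and contain a unipotent element $u\ne1$. Both groups in Theorem D(3) have such realizations:

$$\left\langle\begin{pmatrix}1&2\\0&1\end{pmatrix},\begin{pmatrix}1&0\\2&1\end{pmatrix}\right\rangle,\qquad\left\{\begin{pmatrix}\pm1&k\\0&1\end{pmatrix}:k\in\mathbb Z\right\}.$$

Since $K$ is countable, $K\in\mathcal{MZ}$.

Let $L=\mathrm{Sym}(\mathcal S\times\mathbb Z)\cong\mathrm{Sym}(\mathfrak c)$. By [1, Theorem 2.1], the Zariski topology of $L$ is the topology of pointwise convergence. In particular, $L\in\mathcal{MZ}$.

For $n\in\mathbb N$, define $y_n\in L$ by

$$y_n(S,m)=\begin{cases}(S,m+n)&\text{if }n\in S,\\(S,m)&\text{otherwise.}\end{cases}$$

Put $x_n=(u^n,y_n)$ and $B=\{1\}\cup\{x_n:n\in\mathbb N\}\subseteq K\times L$.

**$B$ is unconditionally closed.** The projection $K\times L\to L$ is Zariski continuous (compare [5]). Indeed, $L$ has trivial centre, so the preimage of the solution set of a word $w$ over $L$ is defined by the equations $[w(X),h]=1$ for $h\in L$. Consequently, the projection is continuous from any Hausdorff group topology on $K\times L$ to the pointwise topology on $L$. Fix such a topology and a point $g=(k,y)\ne1$.

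If $y\ne1$, it moves some point $(S,m)$. The elements whose second component agrees with $y$ at this point form a neighbourhood of $g$ containing at most one $x_n$.

If $y=1$, choose $b\in K$ not commuting with $k$, and choose $U$ as in (7). Then $S=\{n:x_n\in U\}$ is sum-free. The elements of $U$ whose second component fixes $(S,0)$ form a neighbourhood of $g$ containing no $x_n$.

Thus (L) applies with $D=\{1\}$.

**$B$ is not algebraic.** We have $p=(u,1)\notin B$. Let $w$ be a word with $w(p)\ne1$, and let $w'$ and $w''$ be its components over $K$ and $L$. Then $w'(u)\ne1$ or $w''(1)\ne1$.

In the first case, $w'(u^n)=1$ for only finitely many $n$, because the entries of $w'(u^n)$ are polynomials in $n$. In the second case, $w''(y)\ne1$ for every $y$ fixing a suitable finite set pointwise. So the $n$ with $w''(y_n)=1$ lie in finitely many sum-free sets.

In either case, $\{n:w(x_n)=1\}$ is covered by finitely many sum-free sets. By Schur's theorem and (Z), $p$ is in the Zariski closure of $B$. This completes the proof of Theorem D. ∎
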